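\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GTNN}{Gr^{\mathrm{TNN}}(k,n)}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\DKP}{\mathcal D_{\mathrm{KP}}}
\newcommand{\DS}{\mathcal D_{\mathrm{S}}}
\newcommand{\tw}{\tilde w}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\inter}{int}

\title[Face weights and real regular KP divisors]
{Face weights of plabic networks and real regular KP divisors: a short proof}
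\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich proved that a trivalent plabic network representing a real
regular KP soliton determines a divisor and a wave function on the reducible
$\mathtt M$--curve dual to the network. The divisor has exactly one point in each
finite oval, and it depends neither on the orientation nor on the gauges.

We give a short proof of their theorem, for reduced graphs and for reducible
networks without null edge vectors. We define the divisor by one equation for each
finite face: a product of cross--ratios of divisor points, multiplied by an
exponential in the times, equals minus the face weight. The minus sign puts a
divisor point in every finite oval. Invariance holds because no orientation or gauge
enters the equations. To solve them we use one linear system, all of whose signs are
controlled by the theorem of turning tangents.
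\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The totally non--negative Grassmannian $\GTNN$ is a union of positroid cells, which
Postnikov \cite{Pos} parametrized by planar bicolored (plabic) networks in the disk.
Its points, together with $n$ real phases, also label the real regular multi--line
solitons of the Kadomtsev--Petviashvili II (KP) equation \cite{Mal,KW}. Finite--gap
solutions of the same equation come from divisors on algebraic curves \cite{Kr}.
According to Dubrovin and Natanzon \cite{DN}, they are real and regular when the
curve is an $\mathtt M$--curve and each oval, apart from the one carrying the
essential singularity, contains one divisor point.

Abenda and Grinevich related the two descriptions, for the top cell in \cite{AG1}
and for Le--networks in \cite{AG2}. In \cite{AG} they treated trivalent plabic
networks in general. Their main result, \cite[Theorem 3.2.1]{AG}, extends the Sato
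wave function to the reducible curve dual to the network. It states that the poles
satisfy the conditions of \cite{DN} and do not depend on the auxiliary choices.

The proof in \cite{AG} expresses edge vectors through flows, follows them case by
case under the reversal of a path or a cycle, and counts divisor points by means of
four indices attached to pairs of edges. It was later reorganized in
\cite{AG3,AG4,AG5} around edge signatures for Lam's relations \cite{Lam}. The
simplest earlier proof we know, and the closest to ours, is that of Abenda \cite{A}
for reduced bipartite graphs. It uses Kasteleyn signs on the undirected graph, which
makes invariance automatic. In exchange it needs Kasteleyn's theorem in the disk and
the identification of the dimer parametrization with Postnikov's.

\smallskip
\paragraph{\textbf{Main results}}
We prove the theorem of \cite{AG} in its full generality (Theorem \ref{theo:main}).
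Instead of constructing a divisor and then studying its position and its dependence
on choices, we characterize it by the \emph{face equations}
\[
\chi_\Omega(\cD)\,e^{\Theta_\Omega(\vec t_0)}=-y_\Omega ,
\]
one for each finite face $\Omega$. Here $y_\Omega>0$ is Postnikov's face weight and
$\Theta_\Omega$ is real and linear in the times. The number $\chi_\Omega(\cD)$ is a
product of cross--ratios, to which a real point of $\cD$ contributes a negative
factor exactly when it lies in the oval $\Omega$. Thus regularity and invariance can
be read off the equations.

It remains to solve them. They say that a certain multiplicative cochain on the
graph has a potential. This potential has to solve the linear system whose inverse
matrix contains Postnikov's boundary measurements, and existence and uniqueness
follow.

We use neither Kasteleyn's theorem nor a flow formula for the edge vectors, and we
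never compare the signs belonging to two orientations. The reality and simplicity of
the Sato divisor are consequences of the argument. The external results we need are
Hopf's theorem of turning tangents, the Sato dressing, and the facts from \cite{Pos}
stated in Section \ref{sec:net}.

\smallskip
\paragraph{\textbf{Remarks and open questions}}
Several ingredients are borrowed. The curve, the use of a linear system for the
values at the double points, the expansion of its determinant in cycles and the
final count by degree are in \cite{AG}. The role of $\ker A$ is stressed in
\cite{A}. Encoding the turning of a walk in edge weights goes back to Kac and Ward
\cite{KaW}; for boundary measurements see \cite{GSV,Mac}. Item (3) of Lemma
\ref{lem:signs} is a form of the Kasteleyn--type face rule of \cite{A,AG4,AGPR}.
Face weights appear as multi--ratios in \cite{AGPR}, and dividing by a fixed
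solution of a linear system is Doob's transform.

The numbers $\chi_\Omega(\cD)$ are multiplicative coordinates of the Abel map of the
nodal curve, so the face equations resemble the spectral transform of Kenyon and
Okounkov \cite{KO}. The parametrization of positroid cells by divisors is the
subject of \cite{AG6}. We have not compared that paper with ours in detail, and we
claim no priority for the relation between weights and divisors. Our contribution is
to derive the whole theorem from this relation.

We do not treat networks with null vectors. In particular we do not address the
conjecture of \cite{AG} that null vectors can be removed by changing the weights.

\smallskip
\paragraph{\textbf{Plan of the paper}}
Section \ref{sec:sol} collects what we need on solitons, and Section \ref{sec:data}
states the theorem. The linear system is solved in Section \ref{sec:vec}. The
divisor and the wave function are built in Section \ref{sec:constr}, and Section
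\ref{sec:reg} concludes the proof. Section \ref{sec:ex} gives two examples. The
Appendix matches our vectors with those of \cite{AG}.

\smallskip
\paragraph{\textbf{Notations}}
\begin{enumerate}
\item $0<k<n$, $[n]=\{1,\dots,n\}$, and $\cK=\{\kappa_1<\dots<\kappa_n\}$ is a set
of real phases.
\item The times $\vec t=(t_1,t_2,\dots)$, $t_1=x$, are real, and all but finitely
many vanish.
\item $\theta(\zeta,\vec t)=\sum_l\zeta^lt_l$ and
$\theta_j(\vec t)=\theta(\kappa_j,\vec t)$.
\end{enumerate}

\section{KP multi--line solitons and the Sato wave function}\label{sec:sol}

Let $A$ be a real $k\times n$ matrix of rank $k$ with non--negative maximal minors,
and let $f_i=\sum_jA_{ij}e^{\theta_j}$. By the Cauchy--Binet formula, the Wronskian
$\tau$ of the $f_i$ with respect to $x$ is positive. The soliton with data
$(\cK,[A])$ is $2\partial_x^2\log\tau$.

As $\tau\neq0$, at each time there is exactly one monic polynomial $Q(\zeta,\vec t)$
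of degree $k$ in $\zeta$ such that the operator $\mathfrak D=Q(\partial_x,\vec t)$,
with coefficients written on the left, annihilates all the $f_i$. Its coefficients
are real analytic in $\vec t$. Sato dressing (see \cite{D}) states that, for every
$\zeta$, the function $\mathfrak De^{\theta}=Qe^{\theta}$ solves the linear
equations of the KP hierarchy
\begin{equation}\label{eq:hier}
\partial_{t_l}\psi=B_l\psi,\qquad
B_l=(\mathfrak D\,\partial_x^l\,\mathfrak D^{-1})_+ .
\end{equation}
The \emph{Sato divisor} $\DS$ at time $\vec t_0$ consists of the $k$ roots of
$Q(\zeta,\vec t_0)$, counted with multiplicity. We define $v(\vec t)\in\mathbb R^n$
by
\[
v_j(\vec t)=Q(\kappa_j,\vec t)\,e^{\theta_j(\vec t)} .
\]

\begin{lemma}\label{lem:sato}\textbf{The Sato vector.}
\begin{enumerate}
\item $v(\vec t)\in\ker A$, and $Q(\cdot,\vec t)$ is the only monic complex
polynomial $R$ of degree $k$ with $(R(\kappa_j)e^{\theta_j(\vec t)})_j\in\ker A$.
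\item The vectors $v(x,0,0,\dots)$, $x\in\mathbb R$, span $\ker A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) restates the definition of $Q$. If $c$ is orthogonal to all the vectors in
(2), then $\sum_jc_je^{\kappa_jx}$ is annihilated by $\mathfrak D$ at
$t_2=t_3=\dots=0$. The kernel of this ordinary differential operator of order $k$ is
spanned by the $f_i$. Hence $c$ is in the row space of $A$.
\end{proof}

\section{Algebraic--geometric data for a plabic network}\label{sec:data}

\subsection{The network and the reducible curve}\label{sec:net}

We use the graphs of \cite{AG}, reflected so that the labels of the boundary
vertices increase from left to right.

\begin{definition}\textbf{Graphs and networks.}
A \emph{PBDTP graph} (planar bicolored directed trivalent perfect graph) $\cG$ is a
finite directed graph embedded in the closed upper half--plane, such that:
\begin{enumerate}
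\item it meets the real axis exactly at $n$ univalent \emph{boundary vertices}
$b_1<\dots<b_n$, and each of its components contains one of them;
\item every other vertex is \emph{bivalent} (one incoming and one outgoing edge),
\emph{black} (two incoming, one outgoing) or \emph{white} (one incoming, two
outgoing).
\end{enumerate}
We denote by $I\subset[n]$ the set of labels of the boundary sources, $|I|=k$. A
\emph{network} $\cN$ is such a graph with weights $w_e>0$ on its edges.
\end{definition}

The colors of bivalent vertices play no role, so ``white'' always means trivalent
white. At a white vertex $V$ we call the edges $e_1,e_2,e_3$ in clockwise order,
with $e_3$ incoming, and we write $V_1,V_2$ for the heads of $e_1,e_2$.

The \emph{faces} are the components of the complement of $\cG$ in the half--plane.
One is unbounded; the other $g$ are called \emph{finite}. They are the bounded faces
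of the connected plane graph $\cG\cup[b_1,b_n]$. If there are $N$ internal vertices,
Euler's formula shows that $\cG$ has $g+N$ edges. Counting the edges by their tails,
we find that
\begin{equation}\label{eq:count}
\cG\text{ has }g-k\text{ white vertices.}
\end{equation}

We always traverse the boundary of a face keeping the face on the left. In a product
over such a boundary, an edge has exponent $+1$ when it is traversed along its
direction and $-1$ otherwise. The \emph{weight} of a finite face $\Omega$ is
\[
y_\Omega=\prod_{e\in\partial\Omega}w_e^{\pm1}.
\]
A \emph{weight gauge transformation} multiplies the weight of each edge $e=(U,V)$ by
$\lambda_U/\lambda_V$, where $\lambda>0$ and $\lambda=1$ on the boundary. A
\emph{change of orientation} preserves the colors and inverts the weights of the
reversed edges. A change of \emph{vertex gauge} redraws the same plane graph.
Clearly none of them alters the face weights.

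For $i\in I$ and $j\notin I$, the boundary measurement of \cite{Pos} is
\[
M_{ij}=\sum_{\cP:\,b_i\to b_j}(-1)^{c(\cP)}w(\cP).
\]
The sum is over directed walks, and $w(\cP)$ is the product of the weights along
$\cP$. The number $c(\cP)$ counts the simple cycles erased in reducing $\cP$ to a
simple path; for our graphs it has the parity of Postnikov's winding index. The
series is read as a rational function of the weights. The network \emph{represents}
$[A]$, where $A$ has rows indexed by $I$, is the identity in the columns $I$, and
\begin{equation}\label{eq:A}
A_{ij}=(-1)^{N_{ij}}M_{ij}\quad(j\notin I),
\end{equation}
with $N_{ij}$ the number of elements of $I$ strictly between $i$ and $j$. Postnikov
\cite{Pos} proved the following.
\begin{itemize}
\item[(P1)] As the weights vary, $[A]$ fills a positroid cell $\cS\subset\GTNN$,
which $\cG$ is said to represent. The three operations above preserve $[A]$.
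\item[(P2)] If $\cG$ is reduced, two weightings of $\cG$ representing the same point
differ by a weight gauge transformation \cite[Theorem 12.7]{Pos}.
\end{itemize}
The first fact belongs to the setting of the theorem. The second is the only
property of reduced graphs that we use.

\begin{construction}\textbf{The curve $\Gamma$ \cite{AG}.}
Take a copy $\Gamma_0$ of $\mathbb{CP}^1$ with coordinate $\zeta$, put $P_0=\infty$,
and mark the point $\kappa_j$ for the edge at $b_j$. For each internal vertex $V$
take a copy $\Gamma_V$ of $\mathbb{CP}^1$ with one real marked point for each edge
at $V$. If $V$ is white, the coordinate $\zeta$ on $\Gamma_V$ equals $0,1,\infty$ at
the points of $e_1,e_2,e_3$. The curve $\Gamma$ is obtained by gluing the two marked
points of each edge into a double point.

The marked points cut the real circles into \emph{arcs}. The arcs of $\Gamma_V$
correspond to the corners at $V$, and the arc $(\kappa_j,\kappa_{j+1})$ corresponds
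to the segment $[b_j,b_{j+1}]$. The arc through $P_0$ is assigned to the unbounded
face. The arcs belonging to a face $\Omega$ form an \emph{oval}, also denoted by
$\Omega$, which is called finite if the face is finite.
\end{construction}

\subsection{The KP divisor on $\Gamma$ and the main theorem}

We fix a normalization time $\vec t_0$.

\begin{definition}\label{def:div}\textbf{Admissible and real regular divisors.}
An effective divisor on $\Gamma$ is \emph{admissible} if it avoids $P_0$ and the
double points, and consists of $k$ points of $\Gamma_0$ and one point of $\Gamma_V$
for each white $V$. Points are counted with multiplicity and may be complex. By
(\ref{eq:count}) its degree is $g$. It is a \emph{real regular KP divisor} if
moreover its part on $\Gamma_0$ is $\DS$, each finite oval contains exactly one of
its points, and the infinite oval contains none.
\end{definition}

\begin{definition}\label{def:wave}\textbf{Real regular KP wave function.}
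A \emph{real regular KP wave function} for a divisor $\cD$ is a function
$\hat\psi(P,\vec t)$, $P\in\Gamma\setminus\{P_0\}$, such that:
\begin{enumerate}
\item on $\Gamma_0$ it equals
$Q(\zeta,\vec t)e^{\theta(\zeta,\vec t)}\big/
\big(Q(\zeta,\vec t_0)e^{\theta(\zeta,\vec t_0)}\big)$;
\item for each $\vec t$ it is meromorphic in $P$, with poles bounded by $\cD$;
\item for each $\vec t$ its values at glued points agree;
\item $\hat\psi(P,\vec t_0)=1$;
\item for $P\notin\cD$ it is smooth in $\vec t$, solves (\ref{eq:hier}), and is real
if $P$ is real.
\end{enumerate}
\end{definition}

These are the requirements of \cite[Definitions 3.2.2 and 3.2.3]{AG}. The eigenvalue
equation for the Lax operator refers to the coordinate of $\Gamma_0$ and is imposed
only there, where it follows from (1).

Let $a$ be an arc of a finite oval $\Omega$, lying on $\Gamma_0$ or on the component
of a white vertex. The traversal of $\partial\Omega$ directs it. Let $\chi_a$ be the
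M\"obius function on that component with a pole at the beginning of $a$, a zero at
its end, and the value $1$ at the third marked point (at $P_0$ in the case of
$\Gamma_0$). We set $\chi_a=1$ on all other components. Then
\begin{equation}\label{eq:neg}
\text{at a real unmarked point $P$,}\qquad \chi_a(P)<0\iff P\in a .
\end{equation}
For an admissible divisor $\cD$ put
\[
\chi_a(\cD)=\prod_{P\in\cD}\chi_a(P),\qquad
\chi_\Omega(\cD)=\prod_{a\subset\Omega}\chi_a(\cD),\qquad
\Theta_\Omega=\sum_{[b_j,b_{j+1}]\subset\partial\Omega}(\theta_{j+1}-\theta_j).
\]

\begin{definition}\textbf{Face equations and regular times.}
The \emph{face equations} for an admissible divisor $\cD$ are
\begin{equation}\label{eq:face}
\chi_\Omega(\cD)\,e^{\Theta_\Omega(\vec t_0)}=-y_\Omega
\qquad\text{for every finite face }\Omega .
\end{equation}
The time $\vec t_0$ is \emph{regular} if they have an admissible solution.
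\end{definition}

The theorem mentions the edge vectors of \cite{AG}, which depend on a gauge ray
direction. Both notions are recalled in the Appendix.

\begin{theorem}\label{theo:main}
\textbf{The real regular divisor and wave function of a network.}
Let $\cK$ be fixed, and let $\cN$ be a network with PBDTP graph $\cG$ representing a
point $[A]$ of an irreducible positroid cell. Suppose that $\cG$ is reduced, or that
$\cN$ has no null edge vectors. Then $\vec t_0=(x_0,0,\dots)$ is regular for all
$x_0$ outside a discrete set. For every regular $\vec t_0$:
\begin{enumerate}
\item the face equations have exactly one admissible solution $\DKP$, and it is a
real regular KP divisor of degree $g$;
\item there is exactly one real regular KP wave function $\hat\psi$ for $\DKP$;
\item $\DKP$ and $\hat\psi$ are the divisor and the wave function constructed in
\cite{AG}. They do not depend on the orientation, the weight gauge, the vertex gauge
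or the gauge ray direction.
\end{enumerate}
\end{theorem}

\begin{remark}\textbf{The meaning of uniqueness.}
As in \cite{AG}, the divisor is attached to the network. On a reducible graph, two
networks representing $[A]$ may give different divisors \cite[Section 5.2]{AG}. On a
reduced graph, Definitions \ref{def:div} and \ref{def:wave} alone determine it; see
Corollary \ref{cor:inverse}.
\end{remark}

\section{Systems of vectors on horizontally drawn networks}\label{sec:vec}

\subsection{Signs of edges}

At each vertex the incoming edges are consecutive. We may therefore redraw $\cG$
inside small disks around the vertices so that \emph{every edge is a smooth arc
whose tangent points horizontally to the right at both ends}. We direct the real
axis to the right as well. Along an edge $e$ the tangent makes an integer number
$r(e)$ of counterclockwise turns. Put
\[
\tw_e=(-1)^{r(e)}w_e ,
\]
and extend $\tw$ multiplicatively to walks. A corner is an \emph{outgoing cusp} if
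both its sides, edges or segments of the axis, point away from its vertex. There is
one such corner at each white vertex and at each boundary source, and there are no
others.

\begin{lemma}\label{lem:signs}\textbf{Signs of cycles, paths and faces.}
\begin{enumerate}
\item For a simple directed cycle $C$, $\tw(C)=-w(C)$.
\item For a simple directed path $\cP$ from $b_i$ to $b_j$,
$\tw(\cP)=\sgn(j-i)\,w(\cP)$.
\item For a finite face $\Omega$ with $s$ outgoing cusps,
$\prod_{e\in\partial\Omega}\tw_e^{\pm1}=-(-1)^{s}y_\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Hopf's theorem \cite{H} says that along the positively oriented, piecewise smooth
boundary of a plane disk the tangent turns by $2\pi$, exterior angles included. It
applies also to a face whose boundary touches itself, as one sees by pushing the
boundary slightly into the face.

Consider the region bounded by $C$, the region between $\cP$ and the axis, or the
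face $\Omega$. At a corner with one incoming and one outgoing side the tangent is
continuous. Every other corner is a cusp with exterior angle $\pi$. Outgoing and
incoming cusps alternate, so if there are $s$ of the former then
\[
\sum_e\pm\,2\pi r(e)+2\pi s=2\pi .
\]
Hence the product of the signs of the edges is $-(-1)^s$. In (1) we have $s=0$. In
(2) we have $s=1$ if $i<j$, and $s=0$ if $i>j$.
\end{proof}

\subsection{The linear system}

We call a complex function $Z$ on the vertices of $\cG$ \emph{harmonic} if
\begin{equation}\label{eq:harm}
Z_U=\sum_{e=(U,V)}\tw_eZ_V
\qquad\text{for every vertex $U$ that is not a boundary sink.}
\end{equation}
The \emph{boundary vector} of a function $Z$ is $(\epsilon_jZ_{b_j})_{j\in[n]}$,
where $\epsilon_j=(-1)^{\#\{i\in I:\,i<j\}}$.

\begin{proposition}\label{prop:lin}\textbf{Solution of the linear system.}
Taking the boundary vector is an isomorphism from the harmonic functions onto
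$\ker A$. Its inverse sends $v$ to $Z_V=\sum_j(E_V)_jv_j$, where
$E_V\in\mathbb R^n$ vanishes in the positions $I$ and
\begin{equation}\label{eq:E}
(E_V)_j=\epsilon_j\sum_{\cP:\,V\to b_j}\tw(\cP)\qquad(j\notin I).
\end{equation}
This series is a rational function, regular at all positive weights.
\end{proposition}

\begin{proof}
Let $T$ be the matrix with entries $T_{UV}=\sum_{e=(U,V)}\tw_e$, indexed by all the
vertices. Decomposing permutations into cycles and using Lemma \ref{lem:signs}(1),
we get
\[
\det(1-T)=\sum_{\mathcal C}\prod_{C\in\mathcal C}(-\tw(C))
=\sum_{\mathcal C}\prod_{C\in\mathcal C}w(C)\ge1 ,
\]
where $\mathcal C$ runs over the families of disjoint simple directed cycles, the
empty one included. The sum in (\ref{eq:E}) is the entry $(V,b_j)$ of $(1-T)^{-1}$.

The function $(1-T)Z$ equals $Z$ at the sinks, and it vanishes elsewhere exactly
when $Z$ is harmonic. So the entries $v_j$, $j\notin I$, of the boundary vector may
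be prescribed freely, and they determine $Z$ by the stated formula.

For $i\in I$ and $j\notin I$, items (1) and (2) of Lemma \ref{lem:signs} give
$(E_{b_i})_j=\epsilon_j\sgn(j-i)M_{ij}$. Moreover
$\epsilon_i\epsilon_j\sgn(j-i)=-(-1)^{N_{ij}}$. By (\ref{eq:A}), the remaining
entries are therefore $v_i=-\sum_{j\notin I}A_{ij}v_j$. This is the condition
$Av=0$.
\end{proof}

\subsection{Null vectors}

\begin{lemma}\label{lem:null}\textbf{Absence of null vectors.}
Under the hypotheses of Theorem \ref{theo:main}, $E_V\neq0$ for every vertex $V$.
\end{lemma}

\begin{proof}
The vector at a boundary source is a non--zero multiple of the vector at the next
vertex. So we may assume that $V$ is the head of an edge $e$. By Lemma \ref{lem:AG},
the edge vector of $e$ is $\pm w_eE_V$. This settles the case without null edge
vectors.

Let $\cG$ be reduced and suppose $E_V=0$. All harmonic functions vanish at $V$, so
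they stay harmonic when $w_e$ is doubled, and $\ker A$ does not change. By (P2) the
doubling is a gauge transformation $\lambda$. The function $\lambda$ is constant on
the components of $\cG\setminus e$ and differs at the two ends of $e$. Hence one of
these components, $H$, has no boundary vertex, and $e$ is its only link to the rest
of $\cG$.

A directed walk cannot both enter and leave $H$, so the weights in $H$ do not affect
$A$. But $H$ contains an undirected cycle, since its vertices have valency at least
two in $\cG$. Doubling one weight on this cycle is not a gauge transformation, which
contradicts (P2).
\end{proof}

\section{Construction of the KP divisor and of the wave function}\label{sec:constr}

Let $\Psi(\vec t)$ be the harmonic function with boundary vector
$v(\vec t)\in\ker A$:
\begin{equation}\label{eq:Psi}
\Psi_V(\vec t)=\sum_j(E_V)_j\,v_j(\vec t).
\end{equation}

\subsection{Solution of the face equations}

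Let $\cD$ be an admissible divisor. Let $R$ be the monic polynomial whose roots are
its points on $\Gamma_0$, and let $\gamma_V$ be the coordinate of its point on
$\Gamma_V$. We encode $\cD$ by the non--zero numbers
\[
q_j=R(\kappa_j)e^{\theta_j(\vec t_0)},\qquad
p_e=\begin{cases}
\gamma_V&\text{if $e$ is the edge $e_1$ of a white vertex $V$,}\\
1-\gamma_V&\text{if $e$ is the edge $e_2$ of a white vertex $V$,}\\
1&\text{if the tail of $e$ is not white.}
\end{cases}
\]
At every vertex other than a sink, the $p_e$ of the outgoing edges add up to $1$.

\begin{lemma}\label{lem:pot}\textbf{The face equations and potentials.}
The divisor $\cD$ satisfies (\ref{eq:face}) if and only if there is a nowhere
vanishing function $Z$ on the vertices, with boundary vector $q$, such that
\begin{equation}\label{eq:pot}
p_e=\tw_e\,Z_V/Z_U\qquad\text{for every edge }e=(U,V).
\end{equation}
\end{lemma}

\begin{proof}
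Up to a constant factor in $Z$, these conditions prescribe the ratio of the values
of $Z$ along each edge of the connected plane graph $\cG\cup[b_1,b_n]$. The ratio is
$p_e/\tw_e$ along $e$, and $\epsilon_{j+1}q_{j+1}/(\epsilon_jq_j)$ along
$[b_j,b_{j+1}]$. Thus $Z$ exists if and only if the product of these ratios around
each finite face $\Omega$ is $1$. We compute this product.

Attach each factor $p_e^{\pm1}$ to the adjacent corner of $\Omega$ at the tail of
$e$. Only corners at white vertices receive factors different from $1$. There are
three cases:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{corner}&\text{factor}&\text{arc }a&\chi_a\\ \hline
\text{from $e_3$ to $e_1$}&\gamma_V&\text{from $\infty$ to $0$}&\zeta\\
\text{from $e_1$ to $e_2$}&(1-\gamma_V)/\gamma_V&\text{from $0$ to $1$}&(\zeta-1)/\zeta\\
\text{from $e_2$ to $e_3$}&1/(1-\gamma_V)&\text{from $1$ to $\infty$}&1/(1-\zeta)
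\end{array}
\]
So the factor is $\chi_a(\cD)$, with an extra minus sign in the second case, which
is the outgoing cusp.

For the arc $a$ of a segment $[b_j,b_{j+1}]$ we have
$\chi_a=(\zeta-\kappa_{j+1})/(\zeta-\kappa_j)$, and so
$\chi_a(\cD)=R(\kappa_{j+1})/R(\kappa_j)$. The segment therefore contributes
$\chi_a(\cD)e^{\theta_{j+1}(\vec t_0)-\theta_j(\vec t_0)}$, with an extra minus sign
when $j\in I$, that is, when it starts at an outgoing cusp.

If $\Omega$ has $s$ outgoing cusps, we have collected
$(-1)^s\chi_\Omega(\cD)e^{\Theta_\Omega(\vec t_0)}$. By Lemma \ref{lem:signs}(3), it
remains to divide by $-(-1)^sy_\Omega$. The product around $\Omega$ is thus
$-\chi_\Omega(\cD)e^{\Theta_\Omega(\vec t_0)}/y_\Omega$.
\end{proof}

\begin{proposition}\label{prop:div}\textbf{The KP divisor.}
The time $\vec t_0$ is regular if and only if $\Psi_V(\vec t_0)\neq0$ for all $V$.
In this case the only admissible solution of (\ref{eq:face}) is the divisor $\DKP$
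formed by $\DS$ and by the real points
\begin{equation}\label{eq:gamma}
\gamma_V=\tw_{e_1}\Psi_{V_1}(\vec t_0)/\Psi_V(\vec t_0)
\qquad\text{on $\Gamma_V$, for $V$ white.}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Psi(\vec t_0)$ vanishes nowhere. Then $Q(\kappa_j,\vec t_0)\neq0$ for
all $j$. By (\ref{eq:harm}),
$1-\gamma_V=\tw_{e_2}\Psi_{V_2}(\vec t_0)/\Psi_V(\vec t_0)$, so
$\gamma_V\neq0,1,\infty$. Hence $\DKP$ is admissible, and $Z=\Psi(\vec t_0)$ meets
the conditions of Lemma \ref{lem:pot}.

Conversely, let $\cD$ be an admissible solution, and take $Z$ from Lemma
\ref{lem:pot}. Summing (\ref{eq:pot}) over the edges leaving $U$ shows that $Z$ is
harmonic. Therefore $q\in\ker A$, and Lemma \ref{lem:sato}(1) gives
$R=Q(\cdot,\vec t_0)$ and $q=v(\vec t_0)$. By Proposition \ref{prop:lin},
$Z=\Psi(\vec t_0)$. So $\Psi(\vec t_0)$ vanishes nowhere and $\cD=\DKP$.
\end{proof}

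\subsection{The KP wave function}

\begin{proposition}\label{prop:wave}\textbf{The wave function for $\DKP$.}
If $\vec t_0$ is regular, exactly one function satisfies conditions (1)--(3) of
Definition \ref{def:wave} for $\DKP$. It also satisfies (4) and (5).
\end{proposition}

\begin{proof}
Fix $\vec t$. Condition (2) means that $\hat\psi$ is constant on the components of
black and bivalent vertices, and has the form $c+c'/(\zeta-\gamma_V)$ on the
component of a white vertex $V$. The latter functions correspond bijectively to the
triples of values with
\[
\hat\psi(\infty)=\gamma_V\hat\psi(0)+(1-\gamma_V)\hat\psi(1).
\]
For an internal vertex $V$, let $u_V$ be the value of $\hat\psi$ at the marked
points of the edges entering $V$. Let $u_{b_j}=v_j(\vec t)/v_j(\vec t_0)$, the value
at $\kappa_j$ prescribed by (1). A function satisfying (1)--(3) is then the same
thing as a solution, with these boundary values, of
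\[
u_U=\sum_{e=(U,V)}p_eu_V\qquad\text{for every $U$ that is not a sink.}
\]
By (\ref{eq:pot}), this says that $V\mapsto u_V\Psi_V(\vec t_0)$ is harmonic with
boundary vector $v(\vec t)$. So there is exactly one solution,
$u_V=\Psi_V(\vec t)/\Psi_V(\vec t_0)$. On $\Gamma_V$ we obtain
\[
\hat\psi=\frac{u_V\,\zeta-\gamma_Vu_{V_1}}{\zeta-\gamma_V}
\quad\text{if $V$ is white},\qquad\hat\psi=u_V\quad\text{otherwise}.
\]
This equals $1$ at $\vec t_0$. By (\ref{eq:Psi}) it is a linear combination of the
$v_j(\vec t)$, with coefficients that do not depend on $\vec t$ and are real for
real $\zeta$. The $v_j$ are real smooth solutions of (\ref{eq:hier}), so (5) holds
on $\Gamma_V$. On $\Gamma_0$, conditions (4) and (5) follow from (1).
\end{proof}

\section{Regularity and invariance of $\DKP$}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{theo:main}]
\emph{Regular times.} By Lemma \ref{lem:null} each $E_V$ is non--zero. It vanishes
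in the positions $I$, so it is not in the row space of $A$. By Lemma
\ref{lem:sato}(2), the real analytic function $\Psi_V(x,0,\dots)$ is not identically
zero, and its zeros are discrete. Proposition \ref{prop:div} now provides the
regular times and the unique solution $\DKP$. Proposition \ref{prop:wave} provides
the unique wave function.

\emph{Regularity.} The divisor $\DKP$ is invariant under complex conjugation, since
$Q$ and the $\gamma_V$ are real. A pair of conjugate non--real points contributes a
positive factor to $\chi_\Omega(\DKP)$. By (\ref{eq:face}) this product is negative,
so by (\ref{eq:neg}) each finite oval contains a point of $\DKP$. There are $g$
finite ovals, they meet only at double points, and $\DKP$ has degree $g$. Hence each
finite oval contains exactly one point, and there are no other points.

\emph{Invariance.} The equations (\ref{eq:face}) involve only $\cK$, $\vec t_0$, the
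undirected colored plane graph and the face weights. So the regular times and $\DKP$
are the same for every orientation and every gauge. The same holds for $\hat\psi$,
which is determined by $\DKP$ and by the Sato wave function. In particular, by
Proposition \ref{prop:div}, no change of orientation or gauge can create a null
vector. Finally, by Lemma \ref{lem:AG}, the construction of \cite{AG} yields $\DKP$
and $\hat\psi$ for every gauge ray direction.
\end{proof}

The face equations can also be read from the divisor to the weights.

\begin{corollary}\label{cor:inverse}\textbf{From divisors to networks.}
Fix $\cK$, $\cG$ and $\vec t_0$.
\begin{enumerate}
\item Every admissible divisor with one point in each finite oval is the KP divisor
of a network with graph $\cG$, unique up to the weight gauge.
\item Let $\cG$ be reduced and let $\vec t_0$ be regular for $\cN$. Then $\DKP$ is
the only real regular KP divisor for $(\cK,[A])$ that has a real regular KP wave
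function.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By (\ref{eq:neg}), the numbers $y_\Omega$ defined by (\ref{eq:face}) are
positive. When $[b_1,b_n]$ is contracted to a point, the boundaries of the finite
faces form a basis of the cycles of the graph. So the $y_\Omega$ are the face
weights of exactly one gauge class of positive weights.

(2) Let $\cD'$ be such a divisor, and let $\cN'$ be its network from (1),
representing $[A']$. Both $[A]$ and $[A']$ have the Sato divisor $\DS$, hence the
same vector $v(\vec t_0)$. As in the proof of Proposition \ref{prop:wave}, the given
wave function produces harmonic functions on $\cN'$ with boundary vectors
$v(\vec t)$. By Lemma \ref{lem:sato}(2), $\ker A\subset\ker A'$, so $[A']=[A]$. Then
(P2) gives $\cD'=\DKP$.
\end{proof}

\section{The face equations for $Gr^{\mathrm{TP}}(1,3)$ and
$Gr^{\mathrm{TP}}(2,4)$}\label{sec:ex}

Let $A=(1,w_2,w_3)$ and $\vec t_0=0$. The network has one white vertex. It is joined
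to the source $b_1$ with weight $1$, and to $b_2,b_3$ with weights $w_2,w_3$. If
$\gamma_S$ is the Sato point and $\gamma$ is the other divisor point, the face
equations are
\[
\frac1{1-\gamma}\cdot\frac{\gamma_S-\kappa_2}{\gamma_S-\kappa_1}=-\frac1{w_2},
\qquad
\frac{\gamma-1}{\gamma}\cdot\frac{\gamma_S-\kappa_3}{\gamma_S-\kappa_2}
=-\frac{w_2}{w_3}.
\]
Solving for $w_2,w_3$ gives the formulas of \cite[Section 5.5]{AG}.

For the Le--network of $Gr^{\mathrm{TP}}(2,4)$, the two divisor points outside
$\Gamma_0$ are computed in \cite[Section 10]{AG}. With $v_j=v_j(\vec t_0)$, they are
\[
\gamma_1=\frac{w_{14}v_4}{v_3+(w_{14}+w_{24})v_4},\qquad
\gamma_2=\frac{w_{24}v_4}{v_3+w_{24}v_4}.
\]
Although both depend on $\vec t_0$, they satisfy
$\gamma_2(\gamma_1-1)/\gamma_1=-w_{24}/w_{14}$. This is the equation of the internal
face.

\appendix
\section{Consistency with the edge vectors of Abenda and Grinevich}

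In \cite[Section 4.1]{AG} the edges are straight, and one chooses a generic
\emph{gauge ray direction}, of angle $\beta\in(0,\pi)$. For a walk $\cP$, the number
$\wind(\cP)$ counts with sign the passages of its tangent through this direction,
the tangent turning at each vertex by an angle in $(-\pi,\pi)$. The number
$\inter(\cP)$ counts the crossings of $\cP$ with the rays of direction $\beta$
issuing from the boundary sources. The \emph{edge vector} of $e$ has components
\[
(E_e)_j=\sum_{\cP}(-1)^{\wind(\cP)+\inter(\cP)}w(\cP),
\]
where $\cP$ runs over the walks with first edge $e$ that end at $b_j$. The series is
read as a rational function.

Put $\Psi_e=\sum_j(E_e)_jv_j$. In \cite[Section 5]{AG}, the wave function takes the
value $\Psi_e(\vec t)/\Psi_e(\vec t_0)$ at the double point of $e$. At a white
vertex, $\Psi_{e_3}$ is the sum of two terms, coming from the walks with second edge
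$e_1$ and $e_2$. The coordinate of the divisor point is the first term divided by
the sum, at time $\vec t_0$.

\begin{lemma}\label{lem:AG}\textbf{Comparison of the two constructions.}
For every edge $e=(U,V)$ we have $E_e=\pm w_eE_V$. At a regular time, the divisor
and the wave function of \cite{AG} are those of Propositions \ref{prop:div} and
\ref{prop:wave}.
\end{lemma}

\begin{proof}
Let $\cP$ be a walk from $e$ to $b_j$, with last edge $f$. Measure the angle
$\varphi$ of each straight edge in $(\beta,\beta+2\pi)$. Then
$\varphi_f\in(\pi,2\pi)$, and the straight walk turns in total by
$\varphi_f-\varphi_e+2\pi\wind(\cP)$.

In the horizontal drawing, the walk crosses each small disk along a simple arc. By
Hopf's theorem the turning of such an arc depends only on its ends, so it is the
same as in the straight drawing. In the half--disk at $b_j$ the walk turns by a
further $2\pi-\varphi_f$. Hence, from the midpoint of $e$ to $b_j$, it turns by
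$2\pi\wind(\cP)+2\pi-\varphi_e$. It follows that $(-1)^{\wind(\cP)}w(\cP)$ and
$\tw(\cP)$ differ by a sign that depends only on $e$.

Each ray cuts the half--plane in two, and $b_j$ lies to the right of exactly those
rays that start at $b_i$ with $i<j$. So $(-1)^{\inter(\cP)}$ and $\epsilon_j$ also
differ by a sign that depends only on $e$. Altogether, for some $\sigma_e=\pm1$,
\[
(-1)^{\wind(\cP)+\inter(\cP)}w(\cP)=\sigma_e\,\epsilon_j\,\tw(\cP).
\]

Summing over $\cP$ gives $E_e=\sigma_e\tw_eE_V$. Thus
$\Psi_e(\vec t)/\Psi_e(\vec t_0)=u_V$. At a white vertex $V$, the walks starting
with $e_3,e_1$ contribute $\sigma_{e_3}\tw_{e_3}\tw_{e_1}\Psi_{V_1}$ to
$\Psi_{e_3}=\sigma_{e_3}\tw_{e_3}\Psi_V$, and the quotient is (\ref{eq:gamma}). The
two constructions have the same divisor and the same values at the double points,
and therefore the same wave function.
\end{proof}

\begin{thebibliography}{AGPR}

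\bibitem[A]{A} S. Abenda, \emph{Kasteleyn theorem, geometric signatures and KP-II
divisors on planar bipartite networks in the disk}, Math. Phys. Anal. Geom.
\textbf{24} (2021), 35.

\bibitem[AG]{AG} S. Abenda, P.G. Grinevich, \emph{KP theory, plabic networks in the
disk and rational degenerations of $\mathtt M$--curves}, arXiv:1801.00208.

\bibitem[AG1]{AG1} S. Abenda, P.G. Grinevich, \emph{Rational degenerations of
$\mathtt M$--curves, totally positive Grassmannians and KP2--solitons}, Comm. Math.
Phys. \textbf{361} (2018), 1029--1081.

\bibitem[AG2]{AG2} S. Abenda, P.G. Grinevich, \emph{Reducible $\mathtt M$--curves
for Le--networks in the totally--nonnegative Grassmannian and KP--II multiline
solitons}, Selecta Math. \textbf{25} (2019), 43.

\bibitem[AG3]{AG3} S. Abenda, P.G. Grinevich, \emph{Edge vectors on plabic networks
in the disk and amalgamation of totally non-negative Grassmannians}, Adv. Math.
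\textbf{406} (2022), 108523.

\bibitem[AG4]{AG4} S. Abenda, P.G. Grinevich, \emph{Geometric nature of relations on
plabic graphs and totally non-negative Grassmannians}, Int. Math. Res. Not. (2023),
no. 14; arXiv:2111.05782.

\bibitem[AG5]{AG5} S. Abenda, P.G. Grinevich, \emph{Real regular KP divisors on
$\mathtt M$--curves and totally non-negative Grassmannians}, Lett. Math. Phys.
\textbf{112} (2022), 115.

\bibitem[AG6]{AG6} S. Abenda, P.G. Grinevich, \emph{Parametrization of positroid
cells by Dubrovin--Natanzon Cartier divisors on maximal Mumford curves},
arXiv:2508.08426.

\bibitem[AGPR]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy, S. Ramassamy,
\emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.

\bibitem[D]{D} L.A. Dickey, \emph{Soliton equations and Hamiltonian systems}, 2nd
ed., World Scientific, 2003.

\bibitem[DN]{DN} B.A. Dubrovin, S.M. Natanzon, \emph{Real theta-function solutions
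of the Kadomtsev--Petviashvili equation}, Math. USSR Izv. \textbf{32} (1989),
269--288.

\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein, \emph{Poisson geometry of
directed networks in an annulus}, arXiv:0901.0020.

\bibitem[H]{H} H. Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener
Kurven}, Compositio Math. \textbf{2} (1935), 50--62.

\bibitem[KaW]{KaW} M. Kac, J.C. Ward, \emph{A combinatorial solution of the
two-dimensional Ising model}, Phys. Rev. \textbf{88} (1952), 1332--1337.

\bibitem[KO]{KO} R. Kenyon, A. Okounkov, \emph{Planar dimers and Harnack curves},
Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem[KW]{KW} Y. Kodama, L. Williams, \emph{The Deodhar decomposition of the
Grassmannian and the regularity of KP solitons}, Adv. Math. \textbf{244} (2013),
979--1032.

\bibitem[Kr]{Kr} I.M. Krichever, \emph{Methods of algebraic geometry in the theory
of nonlinear equations}, Russian Math. Surveys \textbf{32} (1977), 185--213.

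\bibitem[Lam]{Lam} T. Lam, \emph{Totally nonnegative Grassmannian and Grassmann
polytopes}, arXiv:1506.00603.

\bibitem[Mac]{Mac} J. Machacek, \emph{Boundary measurement matrices for directed
networks on surfaces}, arXiv:1609.07525.

\bibitem[Mal]{Mal} T.M. Malanyuk, \emph{A class of exact solutions of the
Kadomtsev--Petviashvili equation}, Russian Math. Surveys \textbf{46} (1991),
225--227.

\bibitem[Pos]{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and
networks}, arXiv:math/0609764.

\end{thebibliography}
\end{document}
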